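\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{{\rm E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\colon\,}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Affine cubes beyond Szemer\'edi's cube lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{affine $d$-cube} is a set of integers of the form
$x_0+\{0,x_1\}+\cdots+\{0,x_d\}$, where $x_1,\ldots,x_d$ are positive and not
necessarily distinct. Let $H(d,r)$ be the least $n$ for which every
$r$-coloring of $\{1,\ldots,n\}$ has a monochromatic affine $d$-cube. Hilbert
showed in 1892 that $H(d,r)$ exists. The best upper bound has been
$(2r)^{2^{d-1}}$, which comes from Szemer\'edi's cube lemma of 1969.

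In this paper, we lower the base of this double exponential. We prove that
$H(d,r)\le r^{1.95^d}$ for every $r\ge2$ and all sufficiently large $d$. We
also prove that a subset of $\{0,\ldots,n\}$ of fixed positive density contains
an affine cube of dimension at least $1.04\log_2\log n$, so the dimension
$(1+o(1))\log_2\log n$ given by the cube lemma is not asymptotically sharp. Both
results come from a ternary cube lemma: a dense set contains a proper
$3\times\cdots\times3$ progression of dimension $\Omega(\log\log n)$. This
order of magnitude is best possible.
\end{abstract}

\section{History}
We write $[n]$ for $\{1,\ldots,n\}$ and $\log$ for the natural logarithm.

\begin{definition}
An \emph{affine $d$-cube}, or \emph{Hilbert cube} of dimension $d$, is a set
\[\Bigl\{x_0+\sum_{i\in I}x_i\st I\subseteq[d]\Bigr\},\]
where $x_0\ge0$ and $x_1,\ldots,x_d\ge1$ are integers. As in \cite{BECG,JLM}, the
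\emph{generators} $x_1,\ldots,x_d$ may repeat.
\end{definition}

We ask how large a cube must appear in a dense set of integers. The oldest
result of this kind, often called the first theorem of Ramsey theory, belongs to
Hilbert~\cite{Hil}. It says that there is a least integer $H(d,r)$ such that
every $r$-coloring of $[H(d,r)]$ contains a monochromatic affine $d$-cube.
Hilbert's argument gives $H(d,r)\le r^{c^d}$ with $c\approx2.62$; see Brown,
Erd\H{o}s, Chung, and Graham~\cite{BECG}. Szemer\'edi's cube lemma~\cite{Sz} is
the density version of this theorem, and it gives
\begin{equation}\label{eq:H}
H(d,r)\le(2r)^{2^{d-1}}.
\end{equation}
Conlon, Fox, and Sudakov~\cite{CFS} record \eqref{eq:H} as the best known upper
bound. To our knowledge, the base $2$ in its exponent has never been lowered.

Let $b'(n,d)$ be the largest size of a subset of $\{0,\ldots,n\}$ with no affine
$d$-cube. Let $d(n,\delta)$ be the largest $d$ such that every subset of
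$\{0,\ldots,n\}$ of size at least $\delta(n+1)$ contains an affine $d$-cube. The
cube lemma can be stated as
\begin{equation}\label{eq:cube}
b'(n,d)\le(4n)^{1-2^{1-d}},\quad\mbox{or}\quad
d(n,\delta)\ge\log_2\frac{\log n}{\log(2/\delta)}-O(1).
\end{equation}
The same bound appears in the Boolean lattice.

\begin{definition}
A copy of the \emph{Boolean algebra} $\B_d$ in $2^{[n]}$ is a family
$\{X_0\cup\bigcup_{i\in I}X_i\st I\subseteq[d]\}$, where $X_0,\ldots,X_d$ are
pairwise disjoint and $X_1,\ldots,X_d$ are non-empty. The \emph{Lubell value} of
$\F\subseteq2^{[n]}$ is $h_n(\F)=\sum_{X\in\F}1/\binom{n}{|X|}$.
\end{definition}

Building on work of Gunderson, R\"odl, and Sidorenko~\cite{GRS}, Johnston, Lu,
and Milans~\cite{JLM} showed that $h_n(\F)\le(4n)^{1-2^{1-d}}$ whenever $\F$ has
no copy of $\B_d$. For a union of levels $\F=\{X\st|X|\in A\}$ we have
$h_n(\F)=|A|$, and copies of $\B_d$ in $\F$ correspond to affine $d$-cubes in
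$A$. Thus \eqref{eq:cube} is a special case of their theorem, and any improvement
for Boolean algebras must include an improvement for affine cubes.

There are two obstacles to such an improvement. First, Gunderson and
R\"odl~\cite{GR} proved that $H(d,r)\ge r^{(1-o(1))(2^d-1)/d}$ when $d$ is fixed
and $r\to\infty$. So the base $2$ is correct when there are very many colors.
Second, a random subset of $[n]$ almost surely contains no cube of dimension
$d\ge(1+\varepsilon)\log_2\log n$ whose $2^d$ sums are distinct. A better bound
must therefore find cubes in which most of the sums coincide. We show that dense
sets always contain such cubes.

\begin{theorem}\label{t:dim}
For every fixed $\delta>0$ and all sufficiently large $n$,
\[d(n,\delta)\ge1.04\log_2\log n.\]
More precisely, let $\kappa=\log_34-1=0.2618\ldots$, fix $0<\theta<1/6$, and let
$\delta=\exp(-(\log n)^\theta)$. Then
\begin{equation}\label{eq:theta}
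d(n,\delta)\ge\Bigl(1-\theta+\kappa\bigl(\tfrac16-\theta\bigr)-o(1)\Bigr)\log_2\log n .
\end{equation}
\end{theorem}

The cube lemma gives the coefficient $1-\theta$ in \eqref{eq:theta}. As we
explain at the end of Section 2, that coefficient is sharp when $1/2<\theta<1$.
The coloring counterpart of Theorem~\ref{t:dim}, proved in Section 3, is that
\[H(d,r)\le r^{1.95^d}\]
for all large $d$ and all $2\le r\le\exp(1.001^d)$. The cubes that we find have
the following shape.

\begin{definition}
A \emph{proper $(s,t)$-progression} is a set
\[x_0+\{0,a_1,2a_1\}+\cdots+\{0,a_s,2a_s\}+\{0,b_1\}+\cdots+\{0,b_t\}\]
with exactly $3^s2^t$ elements, where all $a_i$ and $b_j$ are positive integers.
\end{definition}

Since $\{0,a,2a\}=\{0,a\}+\{0,a\}$, such a set is an affine cube of dimension
$2s+t$. All of our bounds are consequences of the next theorem.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let
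$0<\delta\le1$, let $s\ge1$ and $t\ge0$ be integers, and put
$\lambda=3^s\log(2/\delta)$. If
\begin{equation}\label{eq:main}
\log n\ge C\bigl(\lambda^6\log\lambda+2^t\lambda\bigr),
\end{equation}
then every $A\subseteq\{0,\ldots,n\}$ with $|A|\ge\delta(n+1)$ contains a proper
$(s,t)$-progression.
\end{theorem}

When $d=\lceil\log_2\log n\rceil$, the bound \eqref{eq:cube} does not even give
$b'(n,d)=o(n)$. Taking $\theta=1/30$ in \eqref{eq:theta}, where the coefficient
exceeds $1.001$, we obtain the following.

\begin{corollary}
Let $n$ be sufficiently large and $d=\lceil\log_2\log n\rceil$. Then
$b'(n,d)<(n+1)\exp(-(\log n)^{1/30})$. The same bound holds for the Lubell value
of every union of levels of $2^{[n]}$ with no copy of $\B_d$.
\end{corollary}

The proof of the cube lemma replaces $A$ by $A\cap(A-b)$. This gains one
dimension and squares the density. We would like to use $A\cap(A-a)\cap(A-2a)$
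instead, gaining two dimensions while only cubing the density. Green~\cite{Green}
proved that such a \emph{popular difference} $a$ exists. However, Fox, Pham, and
Zhao~\cite{FPZ} showed that his theorem needs $n$ to be of tower type, which is
far too large here. Our main observation is that it is enough for $a$ to be
popular on a single translate of a Bohr set. The whole argument can continue
inside that translate, and the costs of the successive restrictions add up to a
polynomial in the logarithm of the final density.

We find these differences by the method of Kelley and Meka~\cite{KM}, with the
refinements of Bloom and Sisask~\cite{BS1,BS2} and Raghavan~\cite{Rag}. The case
$(s,t)=(1,0)$ of Theorem~\ref{t:main} is Raghavan's bound in Roth's theorem; what
is new is the dependence on $s$ and $t$. In vector spaces over a fixed finite
field, Fox and Pham~\cite{FP} iterated three-term progressions in a similar way
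to find affine subspaces.

Our results have three limitations. They give nothing new for fixed $d$ as
$n\to\infty$. They use some generators twice, so they do not apply to the variant
of the problem in which the generators must be distinct. Finally, we have not
been able to pass from unions of levels to arbitrary families in $2^{[n]}$.

Section 2 contains the proofs of Theorems~\ref{t:dim} and \ref{t:main}, and
Section 3 gives the coloring results. The counting lemma that we need is proved
in the Appendix.

\section{Proofs of Theorems \ref{t:dim} and \ref{t:main}}

Let $G=\Z/N\Z$ with $N$ odd. For a non-empty set $\Gamma$ of characters of $G$,
the \emph{Bohr set} of \emph{rank} $|\Gamma|$ and \emph{radius} $\rho$ is
\[B=\{x\in G\st|\gamma(x)-1|\le\rho\mbox{ for all }\gamma\in\Gamma\}.\]
We write $B_\tau$ for the Bohr set with the same characters and radius
$\tau\rho$. Bohr sets are symmetric, and
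$B_\tau+B_{\tau'}\subseteq B_{\tau+\tau'}$. A Bohr set of rank $k$ is
\emph{regular} if
\begin{equation}\label{eq:reg}
1-100k|\tau|\le\frac{|B_{1+\tau}|}{|B|}\le1+100k|\tau|
\quad\mbox{whenever }|\tau|\le\frac1{100k}.
\end{equation}
Then \eqref{eq:reg} also holds with $k$ replaced by any larger number. We use two
standard facts (see \cite[Section 4.4]{TV} or the appendix of \cite{BS1}). For
every Bohr set $B$, some $B_\tau$ with $1/2\le\tau\le1$ is regular. If $B$ has
rank at most $k$ and radius at least $\rho$, where $\rho\le1$, then
\begin{equation}\label{eq:size}
|B|\ge(\rho/2\pi)^kN.
\end{equation}

For $A\subseteq G$, $k\ge1$, and $0<\rho\le1$, let
\[\Delta(A;k,\rho)=\max\frac{|A\cap(x+B)|}{|B|},\]
where $x$ runs over $G$ and $B$ runs over the regular Bohr sets of rank at most
$k$ and radius in $[\rho,1]$. The trivial character shows that
$\Delta(A;1,1)\ge|A|/N$.

Our first lemma says that if $\Delta$ grows only slowly as the Bohr sets become
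more complicated, then $A$ locally has a constant fraction of the expected number
of three-term progressions. It is a local form of the argument in \cite{Rag}; see
the Appendix for the proof.

\begin{lemma}\label{l:count}
There is an absolute constant $C_1\ge1$ with the following property. Let $M\ge2$,
let $\alpha=\Delta(A;k,\rho)\ge e^{-M}$, and let $q\ge C_1(k+M)^{11}$. Suppose
that
\begin{equation}\label{eq:spread}
\Delta(A;k+C_1M^4,\rho q^{-i})\le1.001^i\alpha\quad\mbox{for every integer }i\ge1.
\end{equation}
Then there are $x\in G$ and regular Bohr sets $B,B'$, of rank at most $k$ and
radius in $[\rho/q,1]$, such that $|B+B'|\le2|B|$ and at least
$0.49\alpha^3|B||B'|$ pairs $(y,a)\in(x+B')\times(B+B')$ satisfy
$y-a,y,y+a\in A$.
\end{lemma}

The next lemma supplies the locally popular differences. Its conclusion has the
same form as its hypothesis, and the added rank does not depend on the old rank.
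These two features allow us to iterate it.

\begin{lemma}\label{l:popular}
There is an absolute constant $C_2$ with the following property. Suppose that
$M\ge2$ and $\Delta(A;k,\rho)\ge e^{-M}$. Put $k'=k+C_2M^5$ and
$\rho'=\rho\,(k')^{-C_2M}$. Then at least $\frac18e^{-3M}(\rho'/2\pi)^{k'}N$
elements $a\in G$ satisfy
\[\Delta\bigl(A\cap(A-a)\cap(A-2a);k',\rho'\bigr)\ge\tfrac18e^{-3M}.\]
\end{lemma}
\begin{proof}
Let $k^*=k+2000C_1M^5$ and $q=C_1(2k^*)^{11}$, so that $q\le(k^*)^{12}$. For
integers $j\ge0$ let
\[\alpha_j=\Delta(A;k+jC_1M^4,\rho q^{-j}).\]
Choose $j$ to maximize $1.001^{-j}\alpha_j$, and write $\alpha=\alpha_j$. Since
$\alpha_0\ge e^{-M}$ and $\alpha\le1$, we have $\alpha\ge e^{-M}$ and $j\le2000M$.
For each $i\ge1$,
\[\Delta\bigl(A;k+(j+1)C_1M^4,\rho q^{-j-i}\bigr)\le\alpha_{j+i}\le1.001^i\alpha.\]
Hence Lemma~\ref{l:count} applies with rank $k+jC_1M^4\le k^*$ and radius
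$\rho q^{-j}$. Let $x,B,B'$ be as in that lemma. If $C_2$ is large enough, then
$B$ and $B'$ have rank at most $k'$ and radius at least
$\rho q^{-2000M-1}\ge\rho'$.

For $a\in B+B'$, let $m(a)$ be the number of $y\in x+B'$ with $y-a,y,y+a\in A$.
Then $\sum_am(a)\ge0.49\alpha^3|B||B'|$. The terms smaller than $\alpha^3|B'|/8$
contribute at most $\alpha^3|B||B'|/4$, and no term exceeds $|B'|$. So
$m(a)\ge\alpha^3|B'|/8$ for at least $\alpha^3|B|/8$ values of $a$. For each of
these, $A\cap(A-a)\cap(A-2a)$ has density at least $\alpha^3/8$ on $x-a+B'$. The
lemma now follows from \eqref{eq:size}.
\end{proof}

{\bf Proof of Theorem \ref{t:main}:}
Let $N=2n+1$ and regard $A$ as a subset of $G$. For $Q\subseteq G$, write
$A^Q=\{y\in G\st y+Q\subseteq A\}$. Note that $\lambda>2$ and $3^s\le2\lambda$.

We first choose $a_1,\ldots,a_s$. Let $M_i=6\cdot3^i\log(2/\delta)-2$, so that
$M_i\ge2$ and $M_{i+1}=3M_i+4$. Let $k_0=\rho_0=1$ and
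\[k_{i+1}=k_i+C_2M_i^5,\qquad\rho_{i+1}=\rho_i\,k_{i+1}^{-C_2M_i}.\]
The numbers $M_i$ grow geometrically and $M_s\le6\lambda$. Therefore
\begin{equation}\label{eq:cost}
k_s=O(\lambda^5)\quad\mbox{and}\quad\log(1/\rho_s)=O(\lambda\log\lambda).
\end{equation}
We construct sets $Q_0=\{0\}$ and $Q_i=Q_{i-1}+\{0,a_i,2a_i\}$ such that
\begin{equation}\label{eq:inv}
|Q_i|=3^i\quad\mbox{and}\quad\Delta(A^{Q_i};k_i,\rho_i)\ge e^{-M_i}.
\end{equation}
This holds for $i=0$, because $|A|/N\ge\delta/2\ge e^{-M_0}$. Suppose that it
holds for some $i<s$, and apply Lemma~\ref{l:popular} to $A^{Q_i}$. By
\eqref{eq:cost}, the lemma provides at least $N\exp(-O(\lambda^6\log\lambda))$
elements $a$. By \eqref{eq:main}, this is more than $2\cdot9^s$ when $C$ is large.
Since $N$ is odd, at most $2\cdot9^i$ elements $a$ have $a\in Q_i-Q_i$ or
$2a\in Q_i-Q_i$. Let $a_{i+1}$ be an element provided by the lemma that has
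neither property. Then $|Q_{i+1}|=3^{i+1}$. Also
\[A^{Q_{i+1}}=A^{Q_i}\cap(A^{Q_i}-a_{i+1})\cap(A^{Q_i}-2a_{i+1})\]
and $\frac18e^{-3M_i}\ge e^{-M_{i+1}}$, so \eqref{eq:inv} holds for $i+1$.

Next we choose $b_1,\ldots,b_t$, by running Szemer\'edi's argument inside a Bohr
set. By \eqref{eq:inv}, the set $A^{Q_s}$ has density at least $e^{-6\lambda}$ on
some $x+B$, where $B$ is regular, of rank at most $k_s$, and of radius at least
$\rho_s$. Let $B'=B_{1/(100k_s)}$. By \eqref{eq:reg}, \eqref{eq:size}, and
\eqref{eq:cost},
\[|B+B'|\le2|B|\quad\mbox{and}\quad|B'|\ge N\exp(-O(\lambda^6\log\lambda)).\]
Let $\xi_j=4(e^{-6\lambda}/4)^{2^j}$, so that $\xi_0=e^{-6\lambda}$ and
$\xi_{j+1}=\xi_j^2/4$. Suppose that for some $j<t$ we have a set
$Q=Q_s+\{0,b_1\}+\cdots+\{0,b_j\}$ of size $3^s2^j$ such that $Y=A^Q\cap(x+B)$ has
at least $\xi_j|B|$ elements. The translates $Y+u$ with $u\in B'$ all lie in
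$x+B+B'$, so the Cauchy--Schwarz inequality gives
\[\E_{u,v\in B'}|(Y+u)\cap(Y+v)|\ge\frac{|Y|^2}{|B+B'|}\ge\frac{\xi_j^2}{2}|B|.\]
The pairs with $u-v\in Q-Q$ contribute at most $|Q|^2|B|/|B'|$ to this average.
Since $\log(4|Q|^2/\xi_j^2)=O(2^t\lambda)$, inequality \eqref{eq:main} shows that
this contribution is at most $\xi_j^2|B|/4$ when $C$ is large. Hence some
$b_{j+1}\notin Q-Q$ satisfies $|Y\cap(Y-b_{j+1})|\ge\xi_{j+1}|B|$, and the process
continues.

After $t$ steps we have a translate of $Q_s+\{0,b_1\}+\cdots+\{0,b_t\}$ that has
$3^s2^t$ elements and lies in $A$ modulo $N$. Taking representatives gives an
injection
\[\varphi\st\{0,1,2\}^s\times\{0,1\}^t\to A\subseteq\{0,\ldots,n\}\]
that is affine modulo $N$. For a fixed coordinate vector $e$, the differences
$\varphi(v+e)-\varphi(v)$ lie in $[-n,n]$ and are congruent modulo $2n+1$, so they
are equal. Thus $\varphi$ is affine over $\Z$. After reversing the coordinates
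whose difference is negative, we see that its image is a proper
$(s,t)$-progression.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{t:dim}:}
Let $\delta=\exp(-(\log n)^\theta)$, fix $0<\varepsilon<1/6-\theta$, and let
\[s=\bigl\lfloor(\tfrac16-\theta-\varepsilon)\log_3\log n\bigr\rfloor,\qquad
t=\bigl\lfloor\tfrac56\log_2\log n\bigr\rfloor.\]
Then $\lambda\le2(\log n)^{1/6-\varepsilon}$, so both terms on the right of
\eqref{eq:main} are $o(\log n)$. For large $n$, Theorem~\ref{t:main} gives
\[d(n,\delta)\ge2s+t\ge
\Bigl((1+\kappa)\bigl(\tfrac16-\theta-\varepsilon\bigr)+\tfrac56\Bigr)\log_2\log n-3.\]
Letting $\varepsilon\to0$ proves \eqref{eq:theta}. A fixed $\delta$ eventually
exceeds $\exp(-(\log n)^\theta)$ for every $\theta>0$. Since $1+\kappa/6>1.043$,
the first assertion follows.
\hfill$\square$

\medskip
Some form of Roth's theorem is unavoidable in this proof, as the construction of
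Gunderson and R\"odl~\cite{GR} shows. Let $0<\theta_0<\theta<1$ and
$\delta=\exp(-(\log n)^\theta)$. Suppose that $S\subseteq\{0,\ldots,n\}$ has
density at least $\exp(-(\log n)^{\theta_0})$ and has no three-term progression.
Every $d$-cube in $S$ has $2^d$ distinct elements. Indeed, otherwise two disjoint
non-empty index sets give the same sum $a$ of generators, and
$x_0,x_0+a,x_0+2a\in S$.

Now keep each element of $S$ independently with probability $\sqrt\delta$. Almost
surely at least $\delta(n+1)$ elements remain. The expected number of remaining
$d$-cubes is at most $(n+1)^{d+1}\delta^{2^{d-1}}$, which tends to $0$ for
$d=\lceil(1-\theta+\varepsilon)\log_2\log n\rceil$. Hence
\[d(n,\delta)=(1-\theta+o(1))\log_2\log n.\]
By Behrend's construction~\cite{Beh}, this holds for all $1/2<\theta<1$. By
Theorem~\ref{t:dim}, it fails for all $\theta<1/6$.

\section{Ramsey-type results}

We now improve \eqref{eq:H}. Some upper bound on $r$ is necessary, because of the
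lower bound of Gunderson and R\"odl quoted in Section 1.

\begin{theorem}\label{t:ramsey}
There is a constant $d_0$ such that, for all $d\ge d_0$ and
$2\le r\le\exp(1.001^d)$,
\[H(d,r)\le r^{1.95^d}.\]
\end{theorem}

{\bf Proof of Theorem \ref{t:ramsey}:}
Let $n+1=\lfloor r^{1.95^d}\rfloor$. In any $r$-coloring of $\{0,\ldots,n\}$, some
color class has density at least $\delta=1/r$. Let $s=\lfloor d/10\rfloor$,
$t=d-2s$, and $\lambda=3^s\log(2r)$. Then $\log\lambda=O(d)$, and
\begin{align*}
2^t\lambda&=2^d(3/4)^s\log(2r)=O\bigl((2\cdot0.75^{1/10})^d\log r\bigr),\\
\lambda^6\log\lambda&=O\bigl(d\,(3^{3/5}\cdot1.001^5)^d\log r\bigr).
\end{align*}
Both $2\cdot0.75^{1/10}$ and $3^{3/5}\cdot1.001^5$ are less than $1.944$, while
$\log n\ge\frac12\cdot1.95^d\log r$. So \eqref{eq:main} holds for large $d$, and
the color class contains an affine cube of dimension $2s+t=d$.
\hfill$\square$

\medskip
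In the Boolean lattice, Johnston, Lu, and Milans~\cite{JLM} obtained the bound
$(2r)^{2^{d-1}}$ for the size of a ground set that forces a monochromatic copy of
$\B_d$ in every $r$-coloring. Theorem~\ref{t:ramsey} replaces it by $r^{1.95^d}$
for colorings in which the color of a set depends only on its size.

For the ternary progressions themselves we can determine the type of growth. Let
$P(s,r)$ be the least $n$ such that every $r$-coloring of $[n]$ contains a
monochromatic proper $(s,0)$-progression. Iterating Roth's theorem without
localization raises $\log(2/\delta)$ to a power at each step. That approach gives
only a bound that is triply exponential in $s$.

\begin{theorem}\label{t:ternary}
There is an absolute constant $C'$ such that, for all $s\ge1$ and $r\ge2$,
\[r^{(3^s-1)/(s+1)}\le P(s,r)\le\exp\bigl(C's\,3^{6s}\log^7(2r)\bigr).\]
In particular, $P(s,r)=2^{2^{\Theta(s)}}$ as $s\to\infty$ for each fixed $r$.
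\end{theorem}
\begin{proof}
For the upper bound, apply Theorem~\ref{t:main} with $t=0$ and $\delta=1/r$ to a
largest color class. For the lower bound, color $[n]$ uniformly at random. There
are at most $n^{s+1}$ proper $(s,0)$-progressions in $[n]$, and each is
monochromatic with probability $r^{1-3^s}$. If $n^{s+1}<r^{3^s-1}$, then some
coloring has none.
\end{proof}

The same two arguments apply to densities. For fixed $0<\delta<1$, consider the
largest $s$ such that every subset of $[n]$ of density at least $\delta$ contains
a proper $(s,0)$-progression. It lies between $(\frac16-o(1))\log_3\log n$ and
$(1+o(1))\log_3\log n$.

\section{Appendix}

The ideas in the proof of Lemma~\ref{l:count} are not ours. Step 1 goes back to
Bourgain~\cite{Bou}. Steps 2 and 3 are due to Kelley and Meka~\cite{KM}, and we
follow the treatment in \cite{BS1}. Step 4 is Raghavan's iterated
sifting~\cite{Rag}, and Step 5 is the bootstrapping argument of \cite{BS2,Rag}. We
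give all the details because Lemma~\ref{l:popular} needs the progressions to be
counted inside specified Bohr sets.

For a non-empty set $X\subseteq G$, let $\mu_X=1_X/|X|$, and for a character
$\gamma$ let $m_X(\gamma)=\E_{x\in X}\gamma(x)$. Convolution is
$f*f'(x)=\sum_yf(y)f'(x-y)$. We quote two results, in which all implied constants
are absolute. The first is the almost-periodicity theorem of Croot and
Sisask~\cite{CS}, in the form given in \cite{CLS}.

\begin{lemma}[Croot and Sisask]\label{l:CS}
Let $V,S,L\subseteq G$ be non-empty with $|V+S|\le K|V|$, where $K\ge2$. Let
$p\ge2$, $0<\varepsilon<1$, and $\phi=\mu_V*1_L$. There is $T\subseteq S$ with
$|T|\ge K^{-O(p/\varepsilon^2)}|S|$ such that
$\sum_x|\phi(x+z)-\phi(x)|^p\le\varepsilon^p|L|$ for all $z\in T-T$.
\end{lemma}

The second is Sanders's local version of Chang's lemma; see
\cite[Proposition 5.3]{SS}.

\begin{lemma}[Chang; Sanders]\label{l:chang}
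Let $S$ be a regular Bohr set of rank at most $k$ and radius $\rho\le1$. Let
$T\subseteq S$ be non-empty, $\Lambda=\log(2|S|/|T|)$, and $0<\varepsilon<1$. There
is a Bohr set $B^*$ of rank at most $k+O(\Lambda)$ and radius
$\Omega(\varepsilon\rho/(k^2\Lambda))$ such that $|\gamma(z)-1|\le\varepsilon$
whenever $z\in B^*$ and $|m_T(\gamma)|\ge1/2$.
\end{lemma}

By shrinking $B^*$, we may assume that it is regular and has radius at most $1$.

\medskip
{\bf Proof of Lemma \ref{l:count}:}
Let $\tau=10^{-7}/k$. For a Bohr set $X$, let $X^-$ denote a regular Bohr set
$X_{\tau'}$ with $\tau/2\le\tau'\le\tau$. If $X$ is regular and has rank at most
$k$, then $|X+X^-|\le2|X|$.

\medskip
\emph{Step 1: choosing the Bohr sets.}
Let $B^0$ and $x_0$ attain the maximum that defines $\alpha$. Put $B=(B^0)^-$ and
$B'=B^-$. When $C_1$ is large, both have radius at least $\rho/q$. By
\eqref{eq:spread}, the density of $A$ on every translate of $B$ or $B'$ is at most
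$1.001\alpha$. On the other hand, for $X\in\{B,B'\}$,
\[\sum_{x\in x_0+B^0_{1+\tau}}\frac{|A\cap(x+X)|}{|X|}\ge|A\cap(x_0+B^0)|
\ge0.999\alpha|B^0_{1+\tau}|.\]
So for some $x$ the densities on $x+B$ and $x+B'$ sum to at least $1.998\alpha$,
and then each is at least $0.997\alpha$. Translate $A$ so that $x=0$. Let
$A_0=A\cap B$, $A_1=A\cap B'$, and $\beta=|A_0|/|B|$, and define
\[g_+=|B|\,\mu_{A_0}*\mu_{A_0},\qquad g=|B|\,\mu_{A_0}*\mu_{-A_0}.\]
Observe that
\begin{equation}\label{eq:g}
0\le g(z)=\beta^{-1}\E_{a\in A_0}1_{A_0}(a+z)\le\beta^{-1}.
\end{equation}
The number of pairs $(y,a)$ with $y\in A_1$ and $y\pm a\in A_0$ is
$\beta^2|B|\sum_{y\in A_1}g_+(2y)$, and each such pair has $a\in B+B'$. Since
$0.997^3/2>0.49$, we are done if $\E_{y\in A_1}g_+(2y)\ge1/2$. We assume from now
on that this average is less than $1/2$, and we contradict \eqref{eq:spread}.

\medskip
\emph{Step 2: a large moment of $g$.}
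Let $D^0=\{2y\st y\in B'\}\subseteq B_{2\tau}$. Since $N$ is odd, $D^0$ is a
regular Bohr set with the same rank and radius as $B'$. Let $D^{m+1}=(D^m)^-$ for
$m\ge0$. Put $f=\mu_{A_0}-\mu_B$ and $\tilde f(x)=f(-x)$, and let
\[f_+=|B|\,f*f,\qquad f_-=|B|\,f*\tilde f.\]

Consider the boundary $Z=B\setminus B_{1-2\tau}$. We have
$Z+B'\subseteq B_{1+\tau}\setminus B_{1-3\tau}$, so
$|Z|\le|Z+B'|\le4\cdot10^{-5}|B|$. It follows that
\[|A\cap Z|\le\sum_{x\in Z+B'}\frac{|A\cap(x+B')|}{|B'|}
\le1.001\alpha\,|Z+B'|\le10^{-4}|A_0|.\]
If $z\in D^0$, then $B\setminus(\pm z+B)\subseteq Z$. So the values
$|B|\,\mu_{\pm A_0}*\mu_B(z)$ and $|B|\,\mu_B*\mu_B(z)$ all lie in
$[1-10^{-4},1]$. Expanding $f_+$ and $f_-$, we find that
\begin{equation}\label{eq:approx}
|1+f_+-g_+|\le10^{-3}\quad\mbox{and}\quad|1+f_--g|\le10^{-3}\quad\mbox{on }D^0.
\end{equation}
In particular $\E_{y\in A_1}|f_+(2y)|\ge1/3$. Let $p=2\lceil50M\rceil$. By
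convexity,
\[\E_{z\in D^0}f_+(z)^p\ge\tfrac12e^{-M}3^{-p}\ge2\cdot4^{-p}.\]
The probability measure $\nu=\mu_{D^1}*\mu_{D^1}*\mu_{D^2}*\mu_{D^2}$ is supported
in $D^0_{4\tau}\subseteq D^0$. Hence $1_{D^0}\le1_{D^0_{1+4\tau}}*\nu$. Since
$|D^0_{1+4\tau}|\le2|D^0|$, some $w\in G$ satisfies
\[\sum_z\nu(z)f_+(w+z)^p\ge4^{-p}.\]

Write $f_+=\sum_\gamma c_\gamma\gamma$ as a sum of characters. Then
$f_-=\sum_\gamma|c_\gamma|\gamma$. Also
$\sum_z\nu(z)\gamma(z)=m_{D^1}(\gamma)^2m_{D^2}(\gamma)^2\ge0$ for every $\gamma$,
because Bohr sets are symmetric. Expanding the powers shows that
$\sum_z\nu(z)f_-(z)^j\ge0$ for all $j\ge0$, and that
\[\sum_z\nu(z)f_-(z)^p\ge\sum_z\nu(z)f_+(w+z)^p\ge4^{-p}.\]
The binomial theorem now gives
\[\sum_z\nu(z)(1+f_-(z))^{8p}\ge\binom{8p}{p}4^{-p}\ge2^p.\]
By \eqref{eq:approx} and Minkowski's inequality, the $L^{8p}(\nu)$ norm of $g$ is
at least $2^{1/8}-10^{-3}>1.08$. By averaging, some translate $V_0$ of $D^2$
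satisfies
\begin{equation}\label{eq:moment}
\E_{u\in D^1,\,v\in V_0}\,g(u-v)^{8p}\ge1.08^{8p}.
\end{equation}

\medskip
\emph{Step 3: sifting.}
Let $U,V$ be non-empty sets, with $U$ inside a translate of $D^0$. Suppose that
$\E_{u\in U,v\in V}\,g(u-v)^\ell\ge\sigma^\ell$, where $\sigma\ge1$ and
$\ell\ge600$ is an integer. We claim that there are $U'\subseteq U$ and
$V'\subseteq V$, each of relative density at least $e^{-4M\ell}$, such that
$g(u-v)\ge0.99\sigma$ for at least $99\%$ of the pairs in $U'\times V'$.

Let $W=U-B$, so that $|W|\le2|B|$. Choose $w_1,\ldots,w_\ell\in W$ independently
and uniformly. Let $U'$ and $V'$ be the intersections of $U$ and $V$ with
$\bigcap_j(w_j+A_0)$. A pair $(u,v)\in U\times V$ lies in $U'\times V'$ with
probability $(\omega g(u-v))^\ell$, where
\[\omega=\frac{|A_0|^2}{|B||W|}\ge\frac{\beta^2}{2}\ge e^{-3M}.\]
Let $R$ be the number of pairs in $U'\times V'$ with $g(u-v)<0.99\sigma$. Since
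$0.99^{600}<1/200$,
\[\E\bigl(|U'||V'|-100R\bigr)\ge(\omega\sigma)^\ell(1-100\cdot0.99^\ell)|U||V|
\ge e^{-4M\ell}|U||V|.\]
Any outcome in which $|U'||V'|-100R$ is at least its mean proves the claim.

\medskip
\emph{Step 4: iterated sifting.}
Let $\sigma_i=1.06\cdot2^i$. Call $(U,V)$ an \emph{$i$-pair} if the following
conditions hold.
\begin{itemize}
\item For some $m$ with $1\le m\le i+1$, the set $U$ lies in a translate of $D^m$
and $V$ lies in a translate of $D^{m+1}$, each with relative density at least
$e^{-4000M(M+i)}$.
\item At least $99\%$ of the pairs $(u,v)\in U\times V$ have $g(u-v)\ge\sigma_i$.
\end{itemize}
Applying Step 3 to \eqref{eq:moment}, with $\ell=8p\le808M$, gives a $0$-pair. If
an $i$-pair exists, then $\sigma_i\le\beta^{-1}$ by \eqref{eq:g}, so $i\le2M$. Fix
an $i$-pair $(U,V)$ with $i$ as large as possible. Let $m$ be as above and write
$\sigma=\sigma_i$. We claim that
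\begin{equation}\label{eq:energy}
\E_{y,y'\in Y}\,g(y-y')\le4\sigma\quad\mbox{for }Y\in\{U,V\}.
\end{equation}

Suppose that this fails for $Y$. The set $Y$ lies in a translate of some $D^l$
with $1\le l\le i+2$, and its relative density $\xi=|Y|/|D^l|$ is at least
$e^{-4000M(M+i)}$. Let $Y_x=Y\cap(x+D^{l+1})$. Then $\mu_Y$ is the convex
combination of the measures $\mu_{Y_x}$ with weights $|Y_x|/(|Y||D^{l+1}|)$.

At most $2|D^l|$ of the sets $Y_x$ are non-empty. So those with
$|Y_x|<\frac12\beta\xi|D^{l+1}|$ have total weight at most $\beta$, and by
\eqref{eq:g} they contribute at most $1$ to the average in \eqref{eq:energy}.
Hence some $x$ satisfies
\[|Y_x|\ge\tfrac12\beta\xi|D^{l+1}|\quad\mbox{and}\quad
\E_{y\in Y,\,y'\in Y_x}\,g(y-y')\ge4\sigma-1\ge3\sigma.\]
By convexity we may apply Step 3 to $Y$ and $Y_x$, with $\ell=600$ and with
$3\sigma$ in place of $\sigma$. Since $\frac12\beta e^{-2400M}\ge e^{-4000M}$ and
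$0.99\cdot3\sigma\ge\sigma_{i+1}$, the result is an $(i+1)$-pair. This
contradiction proves \eqref{eq:energy}.

\medskip
\emph{Step 5: a density increment.}
Let $L=\{z\in U-V\st g(z)\ge\sigma\}$, $S=D^{m+2}$, and $K=2e^{12000M^2}$. Then
\[|L|\le2|D^m|\le K|U|\quad\mbox{and}\quad|V+S|\le2|D^{m+1}|\le K|V|.\]
Apply Lemma~\ref{l:CS} with exponent $\log K$ and $\varepsilon=1/1500$. We obtain
$T\subseteq S$ with $\log(2|S|/|T|)=O(M^4)$. The function $\phi=\mu_V*1_L$ has
$\E_{u\in U}\phi(u)\ge0.99$. If $z$ is a sum of five elements of $T-T$, then
H\"older's inequality and the triangle inequality give
\[\E_{u\in U}|\phi(u+z)-\phi(u)|\le5\varepsilon\,(|L|/|U|)^{1/\log K}
\le\frac{5e}{1500}<0.01.\]
Define
\[\Psi(z)=\E\,g\Bigl(z+u-v+\sum_{j=1}^5(t_j-t_j')\Bigr),\]
where $u\in U$, $v\in V$, and $t_j,t_j'\in T$ are independent and uniform. Since
$g\ge\sigma1_L$, we have $\Psi(0)\ge0.98\sigma$.

Write $g=\sum_\gamma g_\gamma\gamma$, and note that all $g_\gamma\ge0$. Then
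\[\Psi(z)=\sum_\gamma g_\gamma\,m_U(\gamma)\overline{m_V(\gamma)}\,
|m_T(\gamma)|^{10}\gamma(z).\]
The left side of \eqref{eq:energy} equals $\sum_\gamma g_\gamma|m_Y(\gamma)|^2$.
So the Cauchy--Schwarz inequality gives
$\sum_\gamma g_\gamma|m_U(\gamma)||m_V(\gamma)|\le4\sigma$.

Let $B^*$ be the regular Bohr set given by Lemma~\ref{l:chang} for $T\subseteq S$
and $\varepsilon=2^{-9}$. For $z\in B^*$, every character satisfies
$|m_T(\gamma)|^{10}|\gamma(z)-1|\le2^{-9}$, whether or not $|m_T(\gamma)|\ge1/2$.
Therefore
\[\Psi(z)\ge0.98\sigma-4\sigma\cdot2^{-9}>0.97\sigma\quad\mbox{for all }z\in B^*.\]
By \eqref{eq:g}, the number $\beta\,\E_{z\in B^*}\Psi(z)$ is an average of the
densities of $A_0$ on translates of $B^*$. Thus, on some translate of $B^*$, the
density of $A$ is at least
\begin{equation}\label{eq:inc}
0.97\sigma\beta\ge0.97\cdot1.06\cdot0.997\cdot2^i\alpha>1.001^{i+1}\alpha.
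\end{equation}

The rank of $B^*$ is at most $k+O(M^4)$. The radius of $S$ is at least
$\rho(\tau/2)^{m+4}\ge\rho(\tau/2)^{i+5}$, so the radius of $B^*$ is
$\Omega\bigl(\rho(\tau/2)^i/(k^7M^4)\bigr)$. Neither implied constant depends on
$C_1$. When $C_1$ is large enough, the rank is at most $k+C_1M^4$ and the radius is
at least $\rho q^{-(i+1)}$. Then \eqref{eq:inc} contradicts \eqref{eq:spread}.
\hfill$\square$

\end{document}
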